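\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\MH}{\mathbb M_{\mathcal H}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bY}{\mathbf Y}
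\newcommand{\hh}{\mathfrak H}
\newcommand{\mm}{\mathfrak M}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Ninf}{\mathbb N^{[\infty]}}
\newcommand{\FINk}{\mathrm{FIN}_k^{[\infty]}}

\title{Local Ramsey theory. The exact consistency strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Prisco, Mijares and Nieto used a supercompact cardinal to show that every subset of a topological Ramsey space which belongs to $L(\mathbb R)$ is $\cH$--Ramsey for every semiselective coideal $\cH$. We determine the consistency strength of this statement. It is equiconsistent with the existence of a \emph{hyperindescribable} cardinal, a transfinite form of second order indescribability which is compatible with $V=L$ and is strictly stronger than weak compactness. The lower bound already follows from the statement for one $\Sigma^1_2$ subset of Ellentuck's space. This answers a question of Di Prisco, Mijares and Uzc\'ategui. As an application we show that, contrary to earlier claims, the statement fails in the Levy collapse of every inaccessible cardinal unless $0^\#$ exists.
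\end{abstract}

\maketitle

\section{Introduction}

Write $\Ninf$ for the set of infinite subsets of $\mathbb N$. For $a\subseteq\mathbb N$ finite and $A\in\Ninf$, let $[a,A]$ consist of the infinite subsets of $A$ which begin with $a$. A coideal $\cH$ on $\mathbb N$ is the complement of a proper ideal containing the finite sets. One calls $\cX\subseteq\Ninf$ an $\cH$--\emph{Ramsey} set when each nonempty $[a,A]$ with $A\in\cH$ has an element $B\in\cH$ for which $[a,B]$ is contained in $\cX$ or disjoint from $\cX$.

Mathias \cite{mathias} proved that analytic sets are $\cH$--Ramsey when $\cH$ is selective. By collapsing a Mahlo cardinal he obtained a model where the same is true of all sets in $L(\mathbb R)$, and Eisworth \cite{eis} showed that the Mahlo cardinal is needed for this result. An inaccessible suffices for selective coideals which themselves lie in $L(\mathbb R)$ \cite{NN}. Farah \cite{farah} identified semiselectivity as the exact condition for the local form of Ellentuck's theorem \cite{ellen}. It is also proved in \cite{farah} that, given a supercompact cardinal, all sets in $L(\mathbb R)$ are $\cH$--Ramsey for all semiselective $\cH$. Di Prisco, Mijares and Nieto \cite{DMN} carried the theory over to the topological Ramsey spaces of \cite{Todo}, and derived the following statement from a supercompact cardinal.

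\begin{itemize}
\item[(SR)] \emph{For every topological Ramsey space $\cR$ and every semiselective coideal $\cH\subseteq\cR$, every subset of $\cR$ in $L(\mathbb R)$ is $\cH$--Ramsey.}
\end{itemize}

The case $\cH=\cR$ needs only the Levy collapse of an inaccessible, by a recent theorem of Yung \cite{yung}. For arbitrary semiselective coideals, it is stated in \cite[Theorem 5.2]{DMU} for $\Ninf$, and in \cite[Section 7]{DMN} for all spaces, that the Levy collapse of a weakly compact cardinal suffices. Di Prisco, Mijares and Uzc\'ategui \cite{DMU} ask whether that hypothesis can be weakened, possibly to a Mahlo cardinal. Consistency relative to a Mahlo cardinal is stated for the spaces $\FINk$ of block sequences in \cite[Corollary 3]{CDM}.

Here we prove that (SR) is equiconsistent with the existence of a hyperindescribable cardinal (Theorem \ref{main}). Roughly, $\kappa$ is hyperindescribable if it reflects every definition by recursion over $H(\kappa^+)$ of length less than $\kappa^+$. This property relativizes to $L$. It follows from $\Pi^2_1$--indescribability and implies $\Pi^1_n$--indescribability for all $n$. For the lower bound we exhibit, in $\Ninf$ and in each $\FINk$, one $\Sigma^1_2$ set with the following property: if it is $\cH$--Ramsey for all semiselective $\cH$, then $\omega_1$ is hyperindescribable in $L$. So the question from \cite{DMU} has a negative answer, and even a weakly compact cardinal is not enough. In particular, the three statements about weakly compact and Mahlo cardinals quoted in the previous paragraph cannot be maintained. We give an explicit counterexample and locate the gap in Remark \ref{gap}. Our model of (SR) is a Levy collapse followed by an iteration which adds no reals.

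The paper is arranged as follows. Section \ref{spaces} recalls Ramsey spaces and the Mathias poset of a semiselective coideal. Section \ref{cardinals} introduces hyperindescribable cardinals. In Section \ref{reshaping} we build coideals from Jensen's reshaping forcing and deduce from (SR) the existence of certain fast clubs. In Section \ref{lower} these clubs are shown to make $\omega_1$ hyperindescribable in $L$. Section \ref{forcing} contains the forcing construction. In Section \ref{app} we obtain the equiconsistency, and we determine when the $\Sigma^1_2$ case holds in the Levy collapse of a weakly compact cardinal. Standard facts on forcing and constructibility can be found in \cite{jech}.

\section{Ramsey spaces and coideals}\label{spaces}

\subsection{Topological Ramsey spaces}

We follow \cite{Todo,DMN}. Let $\leq$ be a quasi order on a set $\cR$, and let each $A\in\cR$ have a sequence of approximations $r_n(A)$, $n\in\mathbb N$. The set of all approximations is $\AR$. We write $|r_n(A)|=n$, $\AR_n=\{a:|a|=n\}$, and $r_m(A)\sqsubseteq r_n(A)$ for $m\leq n$. The first two axioms are:

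\begin{itemize}
\item[\textbf{(A.1)}] $r_0(A)=\emptyset$; the sequence $(r_n(A))_n$ determines $A$; and $r_n(A)=r_m(B)$ implies that $n=m$ and $r_i(A)=r_i(B)$ for all $i<n$.
\item[\textbf{(A.2)}] There is a quasi order $\leq_{fin}$ on $\AR$, in which every element has finitely many predecessors, such that $A\leq B$ iff $(\forall n)(\exists m)\ r_n(A)\leq_{fin}r_m(B)$. Moreover, if $c\sqsubseteq a\leq_{fin}b$ then $c\leq_{fin}d$ for some $d\sqsubseteq b$.
\end{itemize}

Put $[a,A]=\{B\leq A:r_{|a|}(B)=a\}$, $[n,A]=[r_n(A),A]$ and $\AR\res A=\{a:[a,A]\neq\emptyset\}$. The image of $[a,A]$ under $r_n$ is $r_n[a,A]$. For $a\in\AR\res A$, let $\depth_A(a)$ be the least $n$ with $a\leq_{fin}r_n(A)$.

\begin{defn}
An upward closed set $\cH\subseteq\cR$ is a \textbf{coideal} if the following hold whenever $A\in\cH$, $a\in\AR\res A$ and $n=\depth_A(a)$.
\begin{itemize}
\item[\textbf{(A.3)}] $[a,B]\neq\emptyset$ for all $B\in\cH\cap[n,A]$. If $B\in\cH$, $B\leq A$ and $[a,B]\neq\emptyset$, then $[a,A']\subseteq[a,B]$ for some $A'\in\cH\cap[n,A]$.
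\item[\textbf{(A.4)}] For each $\cO\subseteq\AR_{|a|+1}$ there is $B\in\cH\cap[n,A]$ such that $r_{|a|+1}[a,B]$ is contained in $\cO$ or disjoint from $\cO$.
\end{itemize}
A set $\cX\subseteq\cR$ is \textbf{$\cH$--Ramsey} if for all $A\in\cH$ and $a\in\AR\res A$ there is $B\in\cH\cap[a,A]$ such that $[a,B]$ is contained in $\cX$ or disjoint from $\cX$.
\end{defn}

By a \textbf{topological Ramsey space} we mean a triple $(\cR,\leq,r)$ which is closed in $\AR^{\mathbb N}$ and satisfies (A.1)--(A.4) with $\cH=\cR$. Each $\AR\res A$ is countable, and everything takes place below a single $A$. So we assume that $\AR$ is countable, and regard approximations as integers and elements of $\cR$ as reals.

\begin{defn}\label{semi}
A coideal $\cH$ is \textbf{semiselective} if the following holds. Let $A\in\cH$ and $a\in\AR\res A$, and for each $b\in\AR\res A$ let $\cD_b$ be dense open in $(\cH\cap[\depth_A(b),A],\leq)$. Then there is $C\in\cH\cap[a,A]$ such that, for every $b\in\AR\res C$ with $a\sqsubseteq b$, we have $[b,C]\subseteq[b,B]$ for some $B\in\cD_b$.
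\end{defn}

\begin{rem}
In $\Ninf$ and $\FINk$ this is the notion of \cite{farah,CDM}, since coideals there are closed under finite changes. In \cite{DMN} the definition is written without the stem $a$, but it is applied with arbitrary stems. We make the stem explicit, as in the diagonalizations of \cite{yung}. It cannot be omitted in general: adjoin to $\Ninf$ an isolated point lying below exactly the sets which contain $0$. Then $\cH=\Ninf$ satisfies the condition without stems, but it misses the neighborhoods of the new point, so no set is $\cH$--Ramsey.
\end{rem}

\subsection{The poset $\MH$}

Fix a semiselective coideal $\cH$. The \textbf{Mathias poset} $\MH$ consists of the pairs $(a,A)$ with $A\in\cH$ and $a\in\AR\res A$. We put $(b,B)\leq(a,A)$ if $a\sqsubseteq b$ and $[b,B]\subseteq[a,A]$, and call the extension \textbf{pure} if $a=b$. By Definition \ref{semi}, $\cH\cap[a,A]\neq\emptyset$ for every condition $(a,A)$. The results of this subsection are essentially those of \cite{mathias,farah,DMN}; see also \cite{yung}. We prove them in the form we need.

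\begin{lem}\label{diag}
Suppose that $\cO\subseteq\MH$ is closed under pure extensions and contains a pure extension of every condition. Then for every $(a,A)\in\MH$ there is $C\in\cH\cap[a,A]$ such that $(b,C)\in\cO$ whenever $a\sqsubseteq b\in\AR\res C$.
\end{lem}

\begin{proof}
For $b\in\AR\res A$ with $\depth_A(b)=n$, let $\cD_b=\{B\in\cH\cap[n,A]:(b,B)\in\cO\}$. This set is open. Given $B\in\cH\cap[n,A]$, take $(b,B_1)\in\cO$ below $(b,B)$, and then $B_2\in\cH\cap[b,B_1]$. As $B_2\leq B$ and $\depth_B(b)=n$, (A.3) gives $B_3\in\cH\cap[n,B]$ with $[b,B_3]\subseteq[b,B_2]$. Then $B_3\in\cD_b$, so $\cD_b$ is dense. Now apply Definition \ref{semi}.
\end{proof}

Call the conditions $(c,B)$ with $c\in r_{|b|+1}[b,B]$ the \emph{successors} of $(b,B)$.

\begin{lem}\label{pure}
Let $\cG\subseteq\MH$ be dense open. Suppose that every condition all of whose successors lie in $\cG$ has a pure extension in $\cG$. Then every condition has a pure extension in $\cG$.
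\end{lem}

\begin{proof}
Call a condition \emph{bad} if it has no pure extension in $\cG$. Let $(b,B)$ be bad. By Lemma \ref{diag} it has a pure extension each of whose successors is bad or in $\cG$. By (A.4) there is a further pure extension whose successors are all bad or all in $\cG$. The hypothesis excludes the second case.

Hence Lemma \ref{diag} applies to the set $\cO$ of conditions which lie in $\cG$ or have only bad successors. Suppose that $(a,A)$ is bad, and let $C$ be given by that lemma. By induction on $|b|$, every $(b,C)$ with $a\sqsubseteq b\in\AR\res C$ is bad. But some $(b,B)\leq(a,C)$ lies in $\cG$, and it is a pure extension of $(b,C)$. This is a contradiction.
\end{proof}

A condition $(a,A)$ \textbf{captures} $\cD\subseteq\MH$ if for every $B\in[a,A]$ there is $m\geq|a|$ with $(r_m(B),A)\in\cD$. A quasi order has the \textbf{covering property} if for every condition $p$ and all dense sets $\cD_n$, $n\in\mathbb N$, there is $q\leq p$ such that each $\cD_n$ has a countable subset which is predense below $q$. Such a forcing preserves $\omega_1$.

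\begin{prop}\label{mathiasposet}
Let $\cH$ be a semiselective coideal.
\begin{enumerate}
\item Given countably many dense open subsets of $\MH$, every condition has a pure extension capturing all of them.
\item $\MH$ has the covering property.
\item Let $\cX\subseteq\cR$. If densely many $(b,B)\in\MH$ satisfy $[b,B]\subseteq\cX$ or $[b,B]\cap\cX=\emptyset$, then $\cX$ is $\cH$--Ramsey.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let the sets be $\cD_n$. The conditions capturing $\cD_n$ form an open set containing $\cD_n$, and a condition captures $\cD_n$ if all its successors do. By Lemma \ref{pure}, every condition has a pure extension capturing $\cD_n$. Now apply Lemma \ref{diag} to the set of $(b,B)$ which capture $\cD_n$ for all $n\leq|b|$.

(2) It suffices to consider dense open sets. If $(a,C)$ captures such a set $\cD$, then the countably many members of $\cD$ of the form $(b,C)$ are predense below $(a,C)$. Indeed, let $(c,B)\leq(a,C)$ and $B'\in[c,B]$. For large $m$, the condition $(r_m(B'),B)$ extends both $(c,B)$ and $(r_m(B'),C)\in\cD$.

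(3) By (A.4), the set of these conditions satisfies the hypothesis of Lemma \ref{pure}. So any $(a,A)$ has a pure extension $(a,B)$ in it, and any element of $\cH\cap[a,B]$ is as required.
\end{proof}

\section{Hyperindescribable cardinals}\label{cardinals}

Let $\kappa$ be a regular uncountable cardinal. A \textbf{recursion at $\kappa$} is a triple $(\beta,x,\varphi)$, where $\beta<\kappa^+$, $x\in H(\kappa^+)$, and $\varphi$ is a first order formula in the language of set theory with one extra predicate. It determines a unique set $S\subseteq\beta\times H(\kappa^+)$ such that, for $\gamma<\beta$,
\begin{equation}\label{recursion}
(\gamma,y)\in S\iff(H(\kappa^+),\in,S\res\gamma)\models\varphi(\gamma,y,x),
\end{equation}
where $S\res\gamma=S\cap(\gamma\times H(\kappa^+))$. We write
\[
\hh_\kappa(\beta,x,\varphi)=(H(\kappa^+),\in,S,\beta,x).
\]

\begin{defn}\label{hyper}
An inaccessible cardinal $\kappa$ is \textbf{hyperindescribable} if for every recursion $(\beta,x,\varphi)$ at $\kappa$ there are an inaccessible $\alpha<\kappa$, a recursion $(\bar\beta,\bar x,\varphi)$ at $\alpha$, a transitive $M\prec\hh_\alpha(\bar\beta,\bar x,\varphi)$ of size $\alpha$, and an elementary embedding $j:M\to\hh_\kappa(\beta,x,\varphi)$ with critical point $\alpha$.
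\end{defn}

Necessarily $j(\alpha)=\kappa$, as these are the largest cardinals of the two structures. The form of the definition is modelled on the small embeddings of \cite{HLN}. Transfinite extensions of $\Pi^1_n$--indescribability were introduced in \cite{SW,bagaria,cody}, and ours is in the spirit of being $\Pi^1_\xi$--indescribable for all $\xi<\kappa^+$. We will not need a comparison with those notions.

\begin{prop}\label{position}
Every $\Pi^2_1$--indescribable cardinal is hyperindescribable. Every hyperindescribable cardinal is $\Pi^1_n$--indescribable for all $n$, and hence is a limit of weakly compact cardinals.
\end{prop}

\begin{proof}
Let $\kappa$ be $\Pi^2_1$--indescribable. Take a transitive $N\prec\hh_\kappa(\beta,x,\varphi)$ and a bijection $f:\kappa\to N$. Let $\Delta\subseteq V_\kappa$ be the elementary diagram of $N$, with $\xi$ naming $f(\xi)$. For club many $\alpha$ we have $f[\alpha]\prec N$ and $f[\alpha]\cap\kappa=\alpha$. Consider the assertion that $\Delta$ is the diagram of a transitive elementary substructure of $\hh_\kappa(\beta',x',\varphi)$, where $\beta',x'$ are the values that $\Delta$ gives to the constants. Elements of $H(\kappa^+)$ are coded by subsets of $V_\kappa$, and $S$ and the satisfaction relation are the unique third order objects obeying certain second order conditions. So the assertion is $\Pi^2_1$. Reflect it to an inaccessible $\alpha$ in the club, and let $j$ invert the transitive collapse of $f[\alpha]$.

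For the second statement, apply Definition \ref{hyper} with $\beta=0$ and $x\subseteq V_\kappa$. Then $V_\alpha\subseteq M$ is fixed pointwise by $j$, so $\bar x=x\cap V_\alpha$. Second order statements about $(V_\kappa,\in,x)$ are first order in $H(\kappa^+)$, so they pass to $(V_\alpha,\in,x\cap V_\alpha)$.
\end{proof}

\begin{lem}\label{inL}
Let $\kappa$ be inaccessible in $L$. Suppose that, in $L$, for every recursion $(\beta,x,\varphi)$ at $\kappa$ there are an inaccessible $\alpha<\kappa$ and $\bar\beta,\bar x$ such that $\hh_\alpha(\bar\beta,\bar x,\varphi)$ and $\hh_\kappa(\beta,x,\varphi)$ satisfy the same formulas with parameters from $\alpha$. Then $\kappa$ is hyperindescribable in $L$. In particular, every hyperindescribable cardinal is hyperindescribable in $L$.
\end{lem}

\begin{proof}
In $L$ both structures have Skolem functions defined from $<_L$. Let $M$ be the Skolem hull of $\alpha$ in the first. It is transitive, since each of its nonempty elements is the range of a function on $\alpha$ which lies in $M$. Let $j$ send the value of a Skolem term at parameters from $\alpha$ to its value in the second structure. Then $j\in L$ is elementary, it is the identity on $\alpha$, and $j(\alpha)=\kappa$.

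For the last statement, note that $H(\kappa^+)^L$ is definable in $H(\kappa^+)$, uniformly in $\kappa$. By relativizing $\varphi$ we get $\varphi'$ such that $\hh_\kappa(\beta,x,\varphi)^L$ is uniformly definable in $\hh_\kappa(\beta,x,\varphi')$. Definition \ref{hyper}, applied to $\varphi'$, now gives the hypothesis of the lemma.
\end{proof}

For a filter $G\subseteq\Col(\omega,{<}\kappa)$, write $G_\alpha=G\cap\Col(\omega,{<}\alpha)$.

\begin{lem}\label{lift}
Let $\kappa$ be hyperindescribable and let $G$ be $\Col(\omega,{<}\kappa)$--generic over $V$. In $V[G]$, let $(\beta,x,\varphi)$ be a recursion at $\kappa=\omega_1$. Then in $V[G]$ there are $\alpha<\kappa$ inaccessible in $V$, a countable transitive $M\prec\hh_\alpha(\bar\beta,\bar x,\varphi)^{V[G_\alpha]}$ for some $\bar\beta,\bar x$, and an elementary $j:M\to\hh_\kappa(\beta,x,\varphi)^{V[G]}$ with critical point $\alpha$.
\end{lem}

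\begin{proof}
The elements of $H(\kappa^+)^{V[G]}$ are the values of the names in $H(\kappa^+)^V$. Fix such a name $\dot x$ for $x$. In $V$, let $S^*$ consist of the $(\gamma,(p,\dot y))$ such that $\dot y\in H(\kappa^+)$ and $p$ forces $(\gamma,\dot y)$ into the solution $S$ of (\ref{recursion}). By the usual clauses, the forcing relation for each formula about $(H(\kappa^+)^{V[G]},\in,S\res\gamma)$ is uniformly definable over $(H(\kappa^+)^V,\in,S^*\res\gamma)$. So $S^*$ is the solution of a recursion $(\beta,\dot x,\varphi^*)$, where $\varphi^*$ depends only on $\varphi$.

Take $\alpha$, $M_0$ and $j_0$ for this recursion as in Definition \ref{hyper}. Put $M=M_0[G_\alpha]$ and $j(\dot y^{G_\alpha})=j_0(\dot y)^G$. Since $j_0$ fixes $\Col(\omega,{<}\alpha)$ pointwise, a condition in $G_\alpha$ forces a formula about names from $M_0$ at $\alpha$ iff it forces the same formula about their images at $\kappa$. By the maximal principle, $M_0$ contains names for witnesses to existential formulas. Hence $M$ is an elementary substructure of the structure at $\alpha$, and $j$ is well defined and elementary.
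\end{proof}

\section{Semiselectivity and reshaping}\label{reshaping}

\begin{notation}
For $D\subseteq\omega_1$, let $\acc(D)$ be the set of nonzero $\alpha\leq\omega_1$ with $\sup(D\cap\alpha)=\alpha$. Thus $\omega_1\in\acc(D)$ when $D$ is a club.
\end{notation}

\begin{defn}
Let $Z\subseteq\omega_1$. A club $D\subseteq\omega_1$ is \textbf{fast for $Z$} if, for every $\alpha\in\acc(D)$,
\begin{enumerate}
\item $\alpha$ is regular and uncountable in $L[Z\cap\alpha]$, and
\item every club of $\alpha$ in $L[Z\cap\alpha]$ contains all sufficiently large elements of $D\cap\alpha$.
\end{enumerate}
We denote by (FC) the statement that every $Z\subseteq\omega_1$ has a fast club.
\end{defn}

Any club contained in a fast club is fast. The goal of this section is to derive (FC) from a single instance of (SR) (Theorem \ref{testset}).

\subsection{The reshaping tree}

Reshaping is due to Jensen (see \cite{BJW}); for its use in lower bound arguments compare \cite{schindler}. Let $T$ be the tree of all functions $s=(s^0,s^1,s^2)$ from a countable ordinal $|s|$ into $\{0,1\}^3$ such that every $\alpha\leq|s|$ is countable in $L[s\res\alpha]$. For $Z\subseteq\omega_1$, let $T_Z$ consist of the $s\in T$ for which $s^0$ is the characteristic function of $Z\cap|s|$. We regard $T_Z$ as a forcing notion, ordered by extension.

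Any $s\in T_Z$ has an extension $t\in T_Z$ of any countable length $\delta>|s|$, with $t^2$ arbitrarily prescribed on $[|s|,\delta)$. There is nothing to do if $\delta\leq|s|+\omega$. Otherwise, let $t^1$ code a well ordering of type $\delta$ on the interval $[|s|,|s|+\omega)$.

The way in which the next proof steers conditions around a club is familiar from Moore's work on set mapping reflection \cite{moore}.

\begin{lem}\label{dichotomy}
If $T_Z$ is not $\sigma$-distributive, then there is a club which is fast for $Z$.
\end{lem}

\begin{proof}
Fix $s_0\in T_Z$ and dense open sets $\cD_n$ such that no extension of $s_0$ lies in all of them. For a large $\theta$, take a continuous $\in$-chain of length $\omega_1$ of countable elementary submodels of $H(\theta)$ containing $Z$, $s_0$ and $(\cD_n)_n$. Let $D$ be the club of their intersections with $\omega_1$. For $\delta\in D$, let $N_\delta$ be the model with $N_\delta\cap\omega_1=\delta$.

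Let $\alpha\in\acc(D)$ be countable. Suppose that $s_0\subseteq s_1\subseteq\cdots$, that $s_{n+1}\in\cD_n$, and that $s=\bigcup_ns_n$ has length $\alpha$. Then $s\notin T_Z$, which can only be because $\alpha$ is uncountable in $L[s]$. All smaller ordinals are countable there. So
\begin{equation}\label{branch}
\alpha=\omega_1^{L[s]}\quad\text{and}\quad L[Z\cap\alpha]\subseteq L[s].
\end{equation}
Such sequences exist: take $\delta_0<\delta_1<\cdots$ in $D$ with supremum $\alpha$, and choose $s_{n+1}$ in $N_{\delta_{n+1}}$ of length at least $\delta_n$. This proves (1).

Suppose that (2) fails for a club $K\subseteq\alpha$ in $L[Z\cap\alpha]$. Then we can choose the $\delta_n$ outside $K$, and such that $K$ meets each interval $(\delta_n,\delta_{n+1})$. As $K$ is closed, $\gamma_n=\max(K\cap\delta_{n+1})$ exists. Given $s_n\in N_{\delta_n}$, work in $N_{\delta_{n+1}}$. First extend $s_n$ to length $\gamma_n+1$, with third coordinate $0$ on $[|s_n|,\gamma_n)$ and $1$ at $\gamma_n$. Then extend further to some $s_{n+1}\in\cD_n$. Since $|s_{n+1}|<\delta_{n+1}$, the second extension adds no point of $K$ to the domain. Therefore
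\[
\{\gamma_n:n\in\mathbb N\}=\{\gamma\in K\setminus|s_0|:s^2(\gamma)=1\}\in L[s].
\]
This set is cofinal in $\alpha$, contradicting (\ref{branch}).

Finally let $\alpha=\omega_1$, and let $K\in L[Z]$ be a club. By condensation, $K\cap\xi$ is a club of $\xi$ in $L[Z\cap\xi]$ for club many $\xi\in\acc(D)$. For these $\xi$, the set $(D\setminus K)\cap\xi$ is bounded in $\xi$. By Fodor's lemma, $D\setminus K$ is bounded.
\end{proof}

\subsection{The coideals $\cH_Z$}

In this subsection $\cR$ is either $\Ninf$ or one of the spaces $\FINk$, $k\geq1$ (see \cite{Todo}). An element $A$ of $\cR$ is an infinite increasing sequence of \emph{blocks}, and $A\leq B$ means that the terms of $A$ lie in the set $\langle B\rangle$ of blocks generated by $B$. In $\Ninf$, blocks are integers and $\langle B\rangle=B$. In $\FINk$, blocks are finitely supported functions $\mathbb N\to\{0,\dots,k\}$ which take the value $k$, ordered by their supports. There $\langle B\rangle$ consists of the blocks of the form $\sum_i\max(u_i-m_i,0)$, with $u_i$ distinct terms of $B$ and $m_i\in\mathbb N$.

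Write $A\leq^*B$ if some tail of $A$ is $\leq B$. We use three standard facts. Every countable $\leq^*$-decreasing chain has a lower bound. Two disjoint subsequences of one $A$ have no common $\leq^*$-lower bound. For every $c:\AR_2\to2$, every $A$ has some $B\leq A$ which is \emph{homogeneous} for $c$, that is, $c$ is constant on $r_2[\emptyset,B]$ \cite{Todo}.

Fix a recursive coding of such colorings by elements of $2^\omega$. For $s\in T$, define $A_s\in\cR\cap L[s]$ by recursion.
\begin{itemize}
\item $A_\emptyset$ is a fixed recursive element of $\cR$.
\item Identify $\{0,1\}^3$ with $\{0,\dots,7\}$. Then $A_{s^\frown i}$ is the subsequence of $A_s$ whose indices are congruent to $i$ modulo $8$.
\item If $|s|$ is a limit ordinal, $A_s$ is the $<_{L[s]}$-least $A$ such that $A\leq^*A_{s\res\alpha}$ for all $\alpha<|s|$ and, in case $|s|=\gamma+\omega$ with $\gamma$ a limit, $A$ is homogeneous for the coloring coded by $s^1\res[\gamma,\gamma+\omega)$.
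\end{itemize}
The last step is possible because the sequence constructed so far belongs to $L[s]$ and is countable there.

If $s\subseteq t$ then $A_t\leq^*A_s$. If $s$ and $t$ are incomparable then $A_s$ and $A_t$ have no common $\leq^*$-lower bound. Since every node splits, it follows that
\begin{equation}\label{embedding}
A_t\leq^*A_s\iff s\subseteq t.
\end{equation}
Also, for every coloring $c$, each $s\in T_Z$ has an extension $t\in T_Z$ with $A_t$ homogeneous for $c$. To see this, extend $s$ to a limit length and then write a code for $c$. Now let
\begin{align*}
\cX_\cR&=\{A:A\leq^*A_s\leq^*A\text{ for some $s\in T$ with $|s|=\gamma+1$ and $s^2(\gamma)=0$}\},\\
\cH_Z&=\{A:A_s\leq^*A\text{ for some }s\in T_Z\}.
\end{align*}
The relation ``$s\in T$ and $A=A_s$'' is $\Sigma_1$ over $H(\omega_1)$, because it is verified in a countable level of $L[s]$. Hence $\cX_\cR$ is a $\Sigma^1_2$ set, without parameters.

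\begin{lem}\label{coideal}
For every $Z\subseteq\omega_1$, the set $\cH_Z$ is a coideal and $\cX_\cR$ is not $\cH_Z$--Ramsey. If $T_Z$ is $\sigma$-distributive, then $\cH_Z$ is semiselective.
\end{lem}

\begin{proof}
The set $\cH_Z$ is upward closed under $\leq^*$. Let $A\in\cH_Z$ and $\depth_A(a)=n$. For $B\in\cH_Z$ with $B\leq^*A$, let $B^{(n)}$ be $r_n(A)$ followed by a sufficiently late tail of $B$. Then $B^{(n)}\in\cH_Z\cap[n,A]$, and each element of $[a,B^{(n)}]$ consists of $a$ followed by blocks from $\langle B\rangle$. This gives (A.3). For (A.4), color a pair $(u,v)$ according to whether $a^\frown u\in\cO$, and use $B^{(n)}$ for a homogeneous $B=A_t\leq^*A$ with $t\in T_Z$.

Let $B\in\cH_Z$, say $A_s\leq^*B$ with $s\in T_Z$. Let $t_0,t_1\in T_Z$ be immediate successors of $s$ whose new third coordinates are $0$ and $1$. Both $A_{t_0}$ and $A_{t_1}$ have tails in $[\emptyset,B]$. The first tail is in $\cX_\cR$, and by (\ref{embedding}) the second is not. So $\cX_\cR$ is not $\cH_Z$--Ramsey.

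Suppose that $T_Z$ is $\sigma$-distributive, and let $A$, $a$ and $(\cD_b)_b$ be as in Definition \ref{semi}. Fix $s\in T_Z$ with $A_s\leq^*A$. For each $b$, the set of $t\in T_Z$ such that $A_t\leq^*B$ for some $B\in\cD_b$ is open. It is also dense below $s$. Indeed, given $t\supseteq s$, take $B\in\cD_b$ below $A_t^{(n)}$, where $n=\depth_A(b)$. Then take $t'\in T_Z$ with $A_{t'}\leq^*B$. By (\ref{embedding}), $t'\supseteq t$.

So there are one $t\supseteq s$ in $T_Z$ and $B_b\in\cD_b$ such that $A_t\leq^*B_b$ for all $b$. Give the pair $(u,v)$ color $1$ iff $v\in\langle B_b\rangle$ for each of the finitely many $b\in\AR\res A$ whose last block is $u$. Extending $t$, we may assume that $A_t$ is homogeneous. Its color is $1$, because for fixed $u$ every sufficiently late term $v$ of $A_t$ gives color $1$.

Let $C$ be $a$ followed by a tail of $A_t$ whose terms lie in $\langle B_a\rangle$. Then $C\in\cH_Z\cap[a,A]$ and $[a,C]\subseteq[a,B_a]$. If $b\in\AR\res C$ properly extends $a$, its last block lies in $\langle A_t\rangle$. Then all later blocks of $\langle C\rangle$ lie in $\langle B_b\rangle$, and so $[b,C]\subseteq[b,B_b]$.
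\end{proof}

Lemmas \ref{dichotomy} and \ref{coideal} together give the following.

\begin{thm}\label{testset}
Let $\cR$ be $\Ninf$ or $\FINk$. If $\cX_\cR$ is $\cH$--Ramsey for every semiselective coideal $\cH\subseteq\cR$, then {\rm(FC)} holds. \qed
\end{thm}

\section{Fast clubs and indescribability}\label{lower}

In this section we assume (FC) and write $\kappa=\omega_1$. We show that $\kappa$ is hyperindescribable in $L$. (Higher indescribability in $L$ also arises, from a different principle about clubs, in recent work of Fernandes \cite{fernandes}.)

A club which is fast for $\emptyset$ shows that $\kappa$, and club many $\alpha<\kappa$, are inaccessible in $L$. The canonical enumeration of $L$ maps each infinite $L$-cardinal $\alpha$ onto $L_\alpha$. So (FC) also applies to sets $Z\subseteq L_\kappa$, with $Z_\alpha=Z\cap L_\alpha$ in place of $Z\cap\alpha$.

\begin{defn}
A \textbf{family} is a sequence $\bY=(\bY^\alpha)_{\alpha\leq\kappa}\in L$ such that, for some fixed $n$, each $\bY^\alpha$ is a set of $n$-tuples of constructible subsets of $\alpha$. It is \textbf{continuous along} a club $D\subseteq\kappa$ if for every $\alpha\in\acc(D)$ and every $n$-tuple $\vec X$ of constructible subsets of $\alpha$, the equivalence
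\[
\vec X\in\bY^\alpha\iff\vec X\cap\xi\in\bY^\xi
\]
holds for all sufficiently large $\xi\in D\cap\alpha$. It is \textbf{continuous} if it is continuous along some club, not necessarily in $L$.
\end{defn}

Continuity along $D$ passes to smaller clubs. So continuous families are closed under Boolean operations, and the values of a family on a nonstationary subset of $\kappa$ do not matter. The main point is closure under projections. The proof uses the coherence of least witnesses, as in Jensen's analysis of weak compactness in $L$ \cite{jensen}.

\begin{lem}\label{projection}
If $\bY$ is continuous, then so is the family whose value at $\alpha$ is
\[
\{\vec X:(\exists Y)\ (\vec X,Y)\in\bY^\alpha\}.
\]
\end{lem}

\begin{proof}
Let $\bY$ be continuous along $D_0$. Let $Z\subseteq L_\kappa$ consist of the tuples $(\zeta,\vec X,Y)$ such that $\zeta\in D_0$, the sets $\vec X,Y$ are constructible subsets of $\zeta$, and $(\vec X,Y)\notin\bY^\zeta$. Choose a club $D_1\subseteq D_0$ which is fast for $Z$. Then choose a club $D_2\subseteq\acc(D_1)$ which is fast for $(Z\times\{0\})\cup(D_1\times\{1\})$. We prove continuity along $D_2$.

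Fix $\alpha\in\acc(D_2)$ and $\vec X$. For $\xi\leq\alpha$ in $\acc(D_1)$, call $Y\subseteq\xi$ a \emph{witness at $\xi$} if $Y\in L$ and $(\zeta,\vec X\cap\zeta,Y\cap\zeta)\notin Z_\xi$ for all sufficiently large $\zeta<\xi$. By continuity along $D_0$, this says exactly that $(\vec X\cap\xi,Y)\in\bY^\xi$. A witness at $\alpha$ restricts to a witness at every sufficiently large $\xi\in D_2\cap\alpha$. So suppose that there is no witness at $\alpha$, and let
\[
U=\{\xi\in\acc(D_1)\cap\alpha:\text{there is a witness at }\xi\}.
\]
This set belongs to $W=L[Z_\alpha,D_1\cap\alpha]$, where $\alpha$ is regular and uncountable. It is enough to show that $U$ is nonstationary in $W$, for then $U\cap D_2$ is bounded in $\alpha$ by the choice of $D_2$. Work in $W$ and suppose that $U$ is stationary.

For $\xi\in U$, let
\[
\mm_\xi=(L_\nu[Z_\xi],\in,Z_\xi,\xi,\vec X\cap\xi),
\]
where $\nu>\xi$ is least such that $L_\nu[Z_\xi]$ contains $\vec X\cap\xi$ and satisfies both $\mathrm{ZF}^-$ and ``there is a witness at $\xi$''. This structure has definable Skolem functions. Let $K_\xi$ be the set of $\zeta<\xi$ such that the Skolem hull of $\zeta$ in $\mm_\xi$ meets $\xi$ exactly in $\zeta$. As $\xi$ is regular and uncountable in $L[Z_\xi]$, the set $K_\xi$ is a club of $\xi$ in $L[Z_\xi]$. It therefore contains a tail of $D_1\cap\xi$. By Fodor's lemma there is a stationary $U'\subseteq U$ such that $U'\cap\xi\subseteq K_\xi$ for all $\xi\in U'$.

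Let $\zeta<\xi$ be in $U'$. By condensation, the hull of $\zeta$ in $\mm_\xi$ collapses to a structure $(L_{\bar\nu}[Z_\zeta],\in,Z_\zeta,\zeta,\vec X\cap\zeta)$. The minimality of $\nu$ is a first order property of $\mm_\xi$, so this structure is $\mm_\zeta$. We obtain elementary embeddings $\mm_\zeta\to\mm_\xi$ which are the identity on $\zeta$. They commute, since every element of $\mm_\zeta$ is definable there from ordinals below $\zeta$. The direct limit is well founded because $\alpha$ has uncountable cofinality. So it is isomorphic to some $(L_\nu[Z_\alpha],\in,Z_\alpha,\alpha,\vec X)$. By elementarity it contains a witness at $\alpha$, a contradiction.
\end{proof}

The \textbf{join} of a sequence $(\bY_\eta)_{\eta\in I}\in L$ of families of the same arity, where $I\subseteq\kappa$, is the family whose value at $\alpha$ is $\{(\{\eta\},\vec X):\eta\in I\cap\alpha,\ \vec X\in\bY_\eta^\alpha\}$.

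\begin{lem}\label{closure}
\begin{enumerate}
\item A join of continuous families is continuous.
\item Let $\bY_1,\dots,\bY_m$ be continuous families, and let $R_1,\dots,R_l\in L$ be relations on $\kappa$. Any family defined at each $\alpha$ by one fixed formula over the two-sorted structure
\[
(\alpha,\mathcal P(\alpha)\cap L,\in,R_1\res\alpha,\dots,R_l\res\alpha,\bY_1^\alpha,\dots,\bY_m^\alpha)
\]
is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bY_\eta$ be continuous along $D_\eta$, and let $D$ be the diagonal intersection of these clubs. If $\eta\in I$ and $\eta<\alpha\in\acc(D)$, then $\alpha\in\acc(D_\eta)$ and a tail of $D\cap\alpha$ is contained in $D_\eta$. So the join is continuous along $D$.

(2) Represent ordinals by singletons. The families given by ``$X\subseteq Y$'', by ``$X$ is a singleton'', and by ``$\vec X$ is a tuple of singletons whose elements satisfy $R_i$'' are clearly continuous. Permuting, identifying and adding variables preserve continuity. Now use induction on the formula and Lemma \ref{projection}.
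\end{proof}

\begin{thm}\label{lowerbound}
If {\rm(FC)} holds, then $\omega_1$ is hyperindescribable in $L$.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma \ref{inL}. The following definitions are made in $L$. Fix a recursion $(\beta,x,\varphi)$ at $\kappa$, a transitive set $u$ of size $\kappa$ with $\beta,x\in u$, and a bijection $f:\kappa\to u$. Let $\zeta\mathrel R\eta$ mean $f(\zeta)\in f(\eta)$, and let $I=\{\eta:f(\eta)\in\beta\}$. Call $\alpha\leq\kappa$ \emph{relevant} if it is inaccessible, $(\alpha,R)\prec(\kappa,R)$, and $f^{-1}(\beta),f^{-1}(x)<\alpha$. For relevant $\alpha$, let $f_\alpha$ be the transitive collapse of $(\alpha,R)$. Put
\[
\beta_\alpha=f_\alpha(f^{-1}(\beta)),\qquad x_\alpha=f_\alpha(f^{-1}(x)),\qquad\hh^\alpha=\hh_\alpha(\beta_\alpha,x_\alpha,\varphi),
\]
and let $S_\alpha$ be the predicate of $\hh^\alpha$. Note that $f_\kappa=f$, and that $f_\alpha$ maps $(I\cap\alpha,R)$ isomorphically onto the ordinal $\beta_\alpha$.

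Through G\"odel pairing, a set $X\subseteq\alpha$ is a relation on $\alpha$. Let $[X]_\alpha$ be the image of $0$ under its Mostowski collapse if it is well founded, and $\emptyset$ otherwise. Every element of $H(\alpha^+)$ has such a code. As usual, the relations $[X]_\alpha=[Y]_\alpha$, $[X]_\alpha\in[Y]_\alpha$ and $[X]_\alpha=f_\alpha(\eta)$ are second order definable over $\alpha$ from the order, the pairing and $R$, uniformly in relevant $\alpha$. For $\eta\in I$, define a family by
\[
\bY_\eta^\alpha=\{X\subseteq\alpha:(f_\alpha(\eta),[X]_\alpha)\in S_\alpha\}
\]
if $\alpha>\eta$ is relevant, and by $\bY_\eta^\alpha=\emptyset$ otherwise.

Return to $V$, where the relevant ordinals include $\kappa$ and a club. We show by induction on $f(\eta)$ that $\bY_\eta$ is continuous. The join of the $\bY_\zeta$ with $\zeta\mathrel R\eta$ is continuous by Lemma \ref{closure}(1). For relevant $\alpha>\eta$, its value at $\alpha$ gives a uniform second order definition of the set of codes for elements of $S_\alpha\res f_\alpha(\eta)$. So (\ref{recursion}) translates into a definition of $\bY_\eta$ to which Lemma \ref{closure}(2) applies. Here the ordinals $\eta$, $f^{-1}(\beta)$ and $f^{-1}(x)$ are named by unary relations.

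In the same way, the join of all the $\bY_\eta$ shows that for each formula $\psi$ the family with values $\{(\{\xi_1\},\dots,\{\xi_n\}):\hh^\alpha\models\psi(\vec\xi\,)\}$ is continuous. By continuity at $\kappa$, for each $\psi$ and $\vec\xi$ there are club many $\alpha$ such that $\hh^\alpha$ and $\hh^\kappa$ agree on $\psi(\vec\xi\,)$. Any relevant $\alpha<\kappa$ in the diagonal intersection of these clubs is as required in Lemma \ref{inL}.
\end{proof}

\section{Local genericity and forcing}\label{forcing}

\subsection{Local genericity}

From now on $\langle\cdot,\cdot\rangle$ denotes G\"odel pairing. Let $\delta$ be an infinite ordinal closed under pairing. For $Z\subseteq\delta$, let $P_Z$ be the set $\delta$ with the relation $\{(\xi,\eta):\langle0,\langle\xi,\eta\rangle\rangle\in Z\}$. The rest of $Z$ is free to code other information.

\begin{defn}
We denote by (LG) the following statement. Let $Z\subseteq\omega_1$ be such that $P_Z$ is a quasi order on $\omega_1$ with the covering property. Then for every $p\in P_Z$ and every club $K\subseteq\omega_1$ there are $\alpha\in K$ and $q\leq p$ in $P_Z$ such that every dense subset of $P_Z\res\alpha$ in $L[Z\cap\alpha]$ is predense below $q$ in $P_Z$.
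\end{defn}

Call $\cX\subseteq\cR$ a \textbf{Solovay set} if $\cX=\{A\in\cR:L[z,A]\models\psi(z,A)\}$ for some real $z$ and some formula $\psi$ with ordinal parameters.

\begin{prop}\label{LGramsey}
Assume {\rm CH}, {\rm(LG)}, and that $\omega_1$ is inaccessible in $L[z]$ for every real $z$. If $\cH$ is a semiselective coideal of a topological Ramsey space $\cR$, then every Solovay subset of $\cR$ is $\cH$--Ramsey.
\end{prop}

\begin{proof}
Let $\cX$ be given by $z$ and $\psi$. Enumerate $\MH$ as $(p_\xi)_{\xi<\omega_1}$, allowing repetitions, and identify it with the induced quasi order on $\omega_1$. Choose $Z$ with $P_Z=\MH$ which also codes $z$, the tree $(\AR,\sqsubseteq)$, and the function $h$ sending $\xi$ to the stem of $p_\xi$. We arrange that $Z\cap\alpha$ codes $z$, the tree and $h\res\alpha$ whenever $\alpha$ is infinite and closed under pairing. Let $K$ be the club of those $\alpha$ for which, in addition, $(P_Z\res\alpha,h\res\alpha)\prec(P_Z,h)$.

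Given $p\in\MH$, take $\alpha\in K$ and $q\leq p$ by (LG), which applies by Proposition \ref{mathiasposet}(2). Put $N=L[Z\cap\alpha]$. Let $\dot A\in N$ be the $P_Z\res\alpha$-name for the branch through $\AR$ determined by the stems in the generic filter. The conditions which decide ``$L[z,\dot A]\models\psi(z,\dot A)$'' over $N$ form a dense set in $N$. So we may assume that $q\leq p_\xi$ for one such $\xi<\alpha$.

For each dense $\cD\subseteq P_Z\res\alpha$ in $N$, the conditions of $\MH$ which extend a member of $\cD$ or are incompatible with $q$ form a dense open set. There are only countably many such $\cD$. By Proposition \ref{mathiasposet}(1), some $(b,C)\leq q$ captures all these dense open sets. For $A\in[b,C]$ let
\[
g_A=\{\eta<\alpha:(\exists m\geq|b|)\ (r_m(A),C)\leq p_\eta\}.
\]
This set is upward closed and meets every dense set in $N$. Its members are pairwise compatible in $\MH$, hence in $P_Z\res\alpha$. So $g_A$ is a generic filter over $N$. It contains $\xi$ and interprets $\dot A$ as $A$. Thus the truth value of $A\in\cX$ is the same for all $A\in[b,C]$. Since $p$ was arbitrary, Proposition \ref{mathiasposet}(3) completes the proof.
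\end{proof}

\subsection{Forcing with $\PP_\beta$}

Let $\delta$ be closed under pairing and $Z\subseteq\delta$. If $P_Z$ is a quasi order, let $\cF(Z,\delta)$ be the collection of the sets
\[
Y_\cD=\{\langle p,\xi\rangle:p,\xi<\delta\text{ and $\cD\cap\xi$ is predense below $p$ in }P_Z\},
\]
where $\cD\in L[Z]$ is dense in $P_Z$. Otherwise let $\cF(Z,\delta)=\emptyset$. For each $Z\subseteq\omega_1$ we will add a club $c$ and a set $e$ such that every countable limit point $\alpha$ of $c$ satisfies
\begin{equation}\label{local}
\begin{gathered}
\text{$\alpha$ is regular and uncountable in $L[Z\cap\alpha]$, and}\\
\text{$(e\cap\alpha)\setminus Y$ is bounded in $\alpha$ for every $Y\in\cF(Z\cap\alpha,\alpha)$.}
\end{gathered}
\end{equation}
Each step is a variant of Jensen's fast club forcing (see \cite{DJ}), with (\ref{local}) as an additional demand.

Assume CH and let $\kappa=\omega_1$. Let $\beta\leq\kappa^+$, and let $(\dot Z_\gamma)_{\gamma<\beta}$ be a sequence of elements of $H(\kappa^+)$. We define posets $\PP_\gamma$, $\gamma\leq\beta$, by recursion. A \emph{small $\PP_\gamma$-name} is a subset of $\kappa\times\PP_\gamma$ of size at most $\kappa$, read as a name for a subset of $\kappa$. If $\dot Z_\gamma$ is not a small $\PP_\gamma$-name, we read it as the empty name.

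A condition in $\PP_\gamma$ is a function $p$ on a countable subset of $\gamma$ such that, for each $\delta\in\dom p$, we have $p\res\delta\in\PP_\delta$ and $p(\delta)=(c^p_\delta,e^p_\delta,\cY^p_\delta)$, where:
\begin{itemize}
\item[(a)] $c^p_\delta$ is a nonempty closed bounded subset of $\kappa$, and $e^p_\delta\subseteq\max c^p_\delta$;
\item[(b)] $\cY^p_\delta$ is a countable set of small $\PP_\delta$-names, each forced by $p\res\delta$ to be in $\cF(\dot Z_\delta,\kappa)$;
\item[(c)] $p\res\delta$ forces that (\ref{local}) holds for $\dot Z_\delta$ and $e^p_\delta$ at every $\alpha\in\acc(c^p_\delta)$.
\end{itemize}
We put $q\leq p$ if $\dom p\subseteq\dom q$ and, for each $\delta\in\dom p$:
\begin{itemize}
\item[(d)] $c^q_\delta$ end extends $c^p_\delta$, $e^q_\delta\cap\max c^p_\delta=e^p_\delta$, and $\cY^q_\delta\supseteq\cY^p_\delta$;
\item[(e)] $q\res\delta$ forces $e^q_\delta\setminus e^p_\delta\subseteq\dot Y$ for each $\dot Y\in\cY^p_\delta$.
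\end{itemize}

If $r\leq p\res\delta$ in $\PP_\delta$, then $r\cup p\res[\delta,\gamma)$ is a condition extending $p$. So $\PP_\delta$ is a complete suborder of $\PP_\gamma$. Any coordinate can be added to a condition with value $(\{0\},\emptyset,\emptyset)$, and any larger ordinal below $\kappa$ can be added to $c^p_\delta$. Two conditions with the same $c_\delta$ and $e_\delta$ on their common domain are compatible: take the unions of the sets $\cY_\delta$. By CH and the $\Delta$-system lemma, each $\PP_\gamma$ is therefore $\kappa^+$-cc. In particular, every subset of $\kappa$ in the extension has a small name.

\begin{lem}\label{definable}
There is a formula $\varphi$ with the following property, provably in {\rm ZFC+CH}. If $\beta<\kappa^+$ and $x\in H(\kappa^+)$ is a pair with first coordinate $(\dot Z_\gamma)_{\gamma<\beta}$, then the solution of the recursion $(\beta+1,x,\varphi)$ is $\{(\gamma,(q,p)):\gamma\leq\beta\text{ and }q\leq p\text{ in }\PP_\gamma\}$.
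\end{lem}

\begin{proof}
All conditions belong to $H(\kappa^+)$. Every subset of $\kappa$ in $L[Z]$, for $Z\subseteq\kappa$, lies in $L_{\kappa^+}[Z]$. So the statements forced in (b), (c) and (e) are first order statements about the $H(\kappa^+)$ of the extension, with $\kappa$ as a parameter. It remains to recall that for a $\kappa^+$-cc poset $\PP\subseteq H(\kappa^+)$, the forcing relation for each such statement is uniformly definable over $(H(\kappa^+),\in,\PP,\leq)$. Indeed, quantifiers need only range over names in $H(\kappa^+)$. The truth value of an atomic formula is computed by recursion from the values of at most $\kappa$ atomic formulas. These values can be represented by antichains, which together form an element of $H(\kappa^+)$, and it is a first order matter whether they obey the recursion.
\end{proof}

For the rest of the section, let $\kappa$ be hyperindescribable in $L$, and let $G$ be $\Col(\omega,{<}\kappa)$--generic over $L$. In $L[G]$, where GCH holds and $\kappa=\omega_1$, let $(\dot Z_\gamma)_{\gamma<\kappa^+}$ list each element of $H(\kappa^+)$ cofinally often. We prove that the iteration is distributive by reflecting it to a smaller inaccessible, a method used by Harrington and Shelah \cite{HS}.

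\begin{lem}\label{distributive}
In $L[G]$, the poset $\PP_\beta$ is $\sigma$-distributive for every $\beta\leq\kappa^+$.
\end{lem}

\begin{proof}
By the chain condition it suffices to treat $\beta<\kappa^+$, which we do by induction. Let $p\in\PP_\beta$ and let $(\mathcal A_n)_n$ be maximal antichains. We look for $q\leq p$ which extends a member of each $\mathcal A_n$.

Apply Lemma \ref{lift} to the recursion of Lemma \ref{definable}, with $(p,(\mathcal A_n)_n)$ as the second coordinate of $x$. We obtain $\alpha$, $M$ and $j$. Bars will denote preimages under $j$. In $L[G_\alpha]$ we have CH and $\alpha=\omega_1$. So the reflected recursion defines there the iteration $(\bar\PP_\gamma)_{\gamma\leq\bar\beta}$ associated with the reflected sequence of names. By the chain condition, $\sigma$-distributivity of these posets is expressible in our structures. Hence, by the induction hypothesis and elementarity, $\bar\PP_\gamma$ is $\sigma$-distributive in $L[G_\alpha]$ for every $\gamma<\bar\beta$.

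In $L[G]$, choose a filter $\bar J\subseteq\bar\PP_{\bar\beta}$ which contains $\bar p$ and is generic over the whole of $L[G_\alpha]$. This is possible because $\kappa$ is inaccessible in $L[G_\alpha]$. Put $J_0=\bar J\cap M$. A dense subset of $\bar\PP_{\bar\beta}$ which is definable in the reflected structure from parameters in $M$ contains a maximal antichain belonging to $M$. As $M$ is transitive, such a dense set meets $J_0$. In particular $J_0$ is directed and meets each $\bar{\mathcal A}_n$. For $\gamma<\bar\beta$, let
\[
c_\gamma=\bigcup_rc^r_\gamma,\qquad e_\gamma=\bigcup_re^r_\gamma,\qquad\cY_\gamma=\bigcup_rj(\cY^r_\gamma),
\]
where $r$ ranges over the members of $J_0$ with $\gamma\in\dom r$. By density, $c_\gamma$ is a club of $\alpha$. It follows that the first two unions do not change if $r$ ranges over all of $\bar J$. Define $q$ on the countable set $j[\bar\beta]$ by
\[
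q(j(\gamma))=(c_\gamma\cup\{\alpha\},e_\gamma,\cY_\gamma).
\]

\begin{claim}
For $\gamma\leq\bar\beta$, the function $q\res j(\gamma)$ is a condition extending $j(r\res\gamma)$ for all $r\in J_0$.
\end{claim}

We argue by induction on $\gamma$. Note that $\dom j(r)=j[\dom r]$, and that $j$ fixes the bounded subsets $c^r_\gamma$ and $e^r_\gamma$ of $\alpha$. Limit steps are immediate, since (a)--(e) are checked one coordinate at a time. Assume the Claim for $\gamma<\bar\beta$, put $q'=q\res j(\gamma)$, and consider the coordinate $j(\gamma)$.

Clauses (a) and (d) are clear. Clause (b) holds because $J_0$ is countable and $q'$ extends each $j(r)\res j(\gamma)$. For (e), let $r\in J_0$ and $\xi\in e_\gamma\setminus e^r_\gamma$. Then $\xi\in e^{r'}_\gamma$ for some $r'\leq r$ in $J_0$. Since $j(r')\leq j(r)$, the condition $q'$ forces $\xi$ into each member of $j(\cY^r_\gamma)$. Clause (c) at a limit point below $\alpha$ is likewise inherited from $j(r)$, for any $r\in J_0$ with $c^r_\gamma$ long enough.

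It remains to check (c) at $\alpha$. Let $\bar Z\subseteq\alpha$ be the value under $\bar J$ of the $\gamma$th name of the reflected sequence. For each $\xi<\alpha$, some member of $J_0\cap\bar\PP_\gamma$ decides whether $\xi$ belongs to that name. So $q'$ forces $\dot Z_{j(\gamma)}\cap\alpha=\bar Z$. Now
\[
L[\bar Z]\subseteq L[G_\alpha][\bar J\cap\bar\PP_\gamma],
\]
and $\alpha$ is the $\omega_1$ of the larger model because $\bar\PP_\gamma$ is $\sigma$-distributive. This gives the first line of (\ref{local}). Let $Y\in\cF(\bar Z,\alpha)$. Then $Y$ has a small $\bar\PP_\gamma$-name $\dot Y$ in $L[G_\alpha]$, though perhaps not in $M$. As $\bar J$ is generic over $L[G_\alpha]$, some $r\in\bar J$ has $\dot Y\in\cY^r_\gamma$. By (d) and (e), $e_\gamma\setminus Y\subseteq\max c^r_\gamma<\alpha$. So (\ref{local}) holds for $\bar Z$ and $e_\gamma$ at $\alpha$. This statement is absolute, and hence $q'$ forces it. The Claim is proved.

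Thus $q\in\PP_\beta$ extends $j(r)$ for all $r\in J_0$. In particular it extends $p$ and a member of each $\mathcal A_n$.
\end{proof}

\begin{thm}\label{model}
Let $J$ be $\PP_{\kappa^+}$--generic over $L[G]$. Then $L[G][J]$ has the same reals as $L[G]$ and satisfies {\rm CH} and {\rm(LG)}.
\end{thm}

\begin{proof}
By Lemma \ref{distributive}, only (LG) needs proof. Work in $L[G][J]$, and suppose that $P=P_Z$ has the covering property. By the chain condition and the bookkeeping, $Z$ is the value of some $\dot Z_\gamma$. Let $c$ and $e$ be the unions of the $c^r_\gamma$ and of the $e^r_\gamma$, for $r\in J$. Then $c$ is a club, and (\ref{local}) holds at its countable limit points.

\begin{claim}
For each $\eta<\kappa$, the set $\{q\in P:(\exists\xi>\eta)\ \langle q,\xi\rangle\in e\}$ is dense in $P$.
\end{claim}

By the covering property, for every countable $\cY\subseteq\cF(Z,\kappa)$ and every $p\in P$ there is $q\leq p$ such that $\langle q,\xi\rangle$ lies in all members of $\cY$ for all large $\xi$. This remains true in the inner model $L[G][J\cap\PP_\gamma]$, so some $r_0\in J\cap\PP_\gamma$ forces it. Fix $p$ and $\eta$, and let $r\leq r_0$ have $\gamma$ in its domain. Extend $r\res\gamma$ so as to decide such a pair $\langle q,\xi\rangle$ for $\cY^r_\gamma$, with $\xi$ above $\eta$ and $\max c^r_\gamma$. Add this pair to $e^r_\gamma$, and add a larger ordinal to $c^r_\gamma$. The result extends $r$, and the Claim follows by genericity.

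Now let $p\in P$ and a club $K$ be given, and let $g\ni p$ be $P$--generic. This forcing preserves $\omega_1$. So, by the Claim, there is a countable $\alpha\in K\cap\acc(c)$ such that
\begin{itemize}
\item $(L_\alpha[Z],\in,Z\cap\alpha)\prec(L_\kappa[Z],\in,Z)$, and
\item the pairs $\langle q,\xi\rangle\in e\cap\alpha$ with $q\in g$ are unbounded in $\alpha$.
\end{itemize}
Let $\cD\in L[Z\cap\alpha]$ be dense in $P\res\alpha$. By (\ref{local}), one of these pairs lies in $Y_\cD$. That is, $\cD\cap\xi$ is predense below $q$ in $P\res\alpha$. Since $\alpha$ is regular and uncountable in $L[Z\cap\alpha]$, condensation gives $\cD\cap\xi\in L_\alpha[Z]$. By elementarity, $\cD\cap\xi$ is predense below $q$ in $P$. So $g$ meets $\cD$.

Hence some $p'\leq p$ forces, for this $\alpha$, that the generic filter meets every such $\cD$. Every such $\cD$ is then predense below $p'$.
\end{proof}

\section{Applications to definable sets}\label{app}

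\subsection{The consistency strength}

We can now prove our main result.

\begin{thm}\label{main}
For any $k\geq1$, the following are equiconsistent over {\rm ZFC}.
\begin{enumerate}
\item There is a hyperindescribable cardinal.
\item For every topological Ramsey space $\cR$ and every semiselective coideal $\cH\subseteq\cR$, every subset of $\cR$ in $L(\mathbb R)$ is $\cH$--Ramsey.
\item Every $\Sigma^1_2$ subset of $\Ninf$ is $\cH$--Ramsey for every semiselective coideal $\cH\subseteq\Ninf$.
\item The same as {\rm(3)}, for $\FINk$.
\end{enumerate}
More precisely, if $\kappa$ is hyperindescribable, then {\rm(2)}, {\rm CH} and $\kappa=\omega_1$ hold in a generic extension of $L$. Conversely, each of {\rm(2)}, {\rm(3)} and {\rm(4)} implies that $\omega_1$ is hyperindescribable in $L$.
\end{thm}

\begin{proof}
Let $\kappa$ be hyperindescribable. By Lemma \ref{inL} it is so in $L$. Let $L[G][J]$ be the model of Theorem \ref{model}. It has the same reals as $L[G]$. So it has the same $L(\mathbb R)$, and its $\omega_1$ is inaccessible in $L[z]$ for every real $z$. By Solovay's analysis of the Levy collapse \cite{solovay}, every set of reals definable in $L[G]$ from a real $z$ and ordinals has the form $\{y:L[z,y]\models\psi(z,y)\}$, where $\psi$ has ordinal parameters. Hence every subset of $\cR$ in $L(\mathbb R)$ is a Solovay set, and Proposition \ref{LGramsey} gives (2).

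Clearly (2) implies (3) and (4). Each of these implies (FC) by Theorem \ref{testset}, and then Theorem \ref{lowerbound} applies.
\end{proof}

By Proposition \ref{position} we obtain the answer to the question of \cite{DMU}.

\begin{cor}
{\rm(SR)} is consistent relative to a $\Pi^2_1$--indescribable cardinal. Its restriction to the $\Sigma^1_2$ subsets of $\Ninf$, or of $\FINk$, implies that $L_{\omega_1}$ is a model of {\rm ZFC} with a proper class of weakly compact cardinals. So this restriction has greater consistency strength than a weakly compact cardinal, and a fortiori than a Mahlo cardinal. \qed
\end{cor}

\begin{rem}
Under (SR), a semiselective coideal meets every dense subset of $(\cR,\leq)$ in $L(\mathbb R)$, since no $[\emptyset,B]$ is disjoint from a dense set. So the genericity of semiselective ultrafilters over $L(\mathbb R)$, which \cite{DMN} also derives from a supercompact cardinal, holds in our model too.
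\end{rem}

\subsection{The Levy collapse}

Finally, we describe what the Levy collapse alone can achieve.

\begin{thm}\label{levy}
Let $\lambda$ be inaccessible and let $G$ be $\Col(\omega,{<}\lambda)$--generic over $V$. Let $\cR_0$ be $\Ninf$ or $\FINk$. Each of the following statements implies the next, and if $\lambda$ is weakly compact they are equivalent.
\begin{enumerate}
\item In $V[G]$, every $\boldsymbol\Sigma^1_2$ subset of a topological Ramsey space is $\cH$--Ramsey for every semiselective coideal $\cH$.
\item In $V[G]$, the set $\cX_{\cR_0}$ is $\cH$--Ramsey for every semiselective coideal $\cH\subseteq\cR_0$.
\item In $V$, the sharp of every bounded subset of $\lambda$ exists.
\end{enumerate}
In particular, if $0^\#$ does not exist then {\rm(SR)} fails in $V[G]$.
\end{thm}

\begin{proof}
That (1) implies (2) is trivial. Assume (2), and let $y\in V$ be a bounded subset of $\lambda$. By Theorem \ref{testset}, in $V[G]$ club many $\alpha<\lambda$ are regular in $L[y]$. By the $\lambda$-cc there is such a club in $V$. It contains a singular cardinal of $V$ above $\sup y$. By Jensen's covering lemma for $L[y]$, such a cardinal is singular in $L[y]$ unless $y^\#$ exists. This gives (3).

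Now assume that $\lambda$ is weakly compact and that (3) holds. For $y\subseteq\lambda$, the nonexistence of $y^\#$ is a $\Pi^1_1$ statement over $(V_\lambda,\in,y)$, which would reflect to some $y\cap\alpha$. So every subset of $\lambda$ in $V$ has a sharp. Any $Z\subseteq\lambda$ in $V[G]$ lies in $L[y][G]$ for some such $y$, and therefore $Z^\#$ exists as well.

We verify (LG) in $V[G]$. Let $Z$, $p$ and $K$ be given. For a large $\theta$, take a continuous $\in$-chain of length $\omega_1$ of countable elementary submodels of $H(\theta)$ containing $Z$ and $Z^\#$. Let $N$ be one of them and $\alpha=N\cap\omega_1$. The transitive collapse of $N$ sends $Z^\#$ to $(Z\cap\alpha)^\#$, so it contains all subsets of $\alpha$ in $L[Z\cap\alpha]$. Hence every dense subset of $P_Z\res\alpha$ in $L[Z\cap\alpha]$ is $\cD\cap\alpha$ for some dense $\cD\subseteq P_Z$ in $N$. Let $g\ni p$ be $P_Z$--generic. As $\omega_1$ is preserved and the chain is continuous, there is $N$ in the chain with $\alpha=N\cap\omega_1\in K$ such that $g$ meets $\cD\cap\alpha$ for every dense $\cD\in N$. Any $q\leq p$ forcing this for $N$ is as required.

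By Shoenfield absoluteness, every $\boldsymbol\Sigma^1_2$ set is a Solovay set. So (1) follows from Proposition \ref{LGramsey}.
\end{proof}

\begin{rem}\label{gap}
Let $V=L$ and let $\lambda$ be any inaccessible cardinal, for instance a weakly compact one. The ordinals below $\lambda$ which are singular in $L$ remain stationary in $L[G]$, so no club is fast for $\emptyset$. By Lemmas \ref{dichotomy} and \ref{coideal}, $\cH_\emptyset$ is then a semiselective coideal for which $\cX_\cR$ is not $\cH_\emptyset$--Ramsey. Both the coideal and the set are $\Sigma^1_2$. Thus the theorem of \cite{NN} on selective coideals in $L(\mathbb R)$ does not extend to semiselective ones either.

The proof of \cite[Theorem 5.2]{DMU} finds $\alpha<\lambda$ such that $\cH\cap V[G_\alpha]$ is semiselective in $V[G_\alpha]$. It then appeals to the semiselectivity of $\cH$ to obtain a member of $\cH$ which is generic over $V[G_\alpha]$ for the Mathias poset of $\cH\cap V[G_\alpha]$. This is the step that fails, since a dense subset of $\cH\cap V[G_\alpha]$ need not be predense in $\cH$. The principle (LG) supplies the missing predensity.
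\end{rem}

\begin{thebibliography}{99}

\bibitem{bagaria} J. Bagaria, \emph{Derived topologies on ordinals and stationary reflection}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{BJW} A. Beller, R. Jensen and P. Welch, \emph{Coding the universe}, London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

\bibitem{CDM} D. Calder\'on, C. A. Di Prisco and J. G. Mijares, \emph{Ramsey subsets of the space of infinite block sequences of vectors}, arXiv:1810.10054.

\bibitem{cody} B. Cody, \emph{Higher indescribability and derived topologies}, arXiv:2102.09598.

\bibitem{DJ} K. Devlin and H. Johnsbr{\aa}ten, \emph{The Souslin problem}, Lecture Notes in Math. 405, Springer, 1974.

\bibitem{DMN} C. Di Prisco, J. G. Mijares and J. Nieto, \emph{Local Ramsey theory. An abstract approach}, arXiv:1506.03488.

\bibitem{DMU} C. Di Prisco, J. G. Mijares and C. Uzc\'ategui, \emph{Ideal games and Ramsey sets}, Proc. Amer. Math. Soc. 140 (2012); numbering as in arXiv:1009.3683.

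\bibitem{eis} T. Eisworth, \emph{Selective ultrafilters and $\omega\to(\omega)^\omega$}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{ellen} E. Ellentuck, \emph{A new proof that analytic sets are Ramsey}, J. Symbolic Logic 39 (1974), 163--165.

\bibitem{farah} I. Farah, \emph{Semiselective coideals}, Mathematika 45 (1998), 79--103.

\bibitem{fernandes} G. Fernandes, \emph{The consistency strength of the failure of amenable C-sequences}, arXiv:2610.09086.

\bibitem{HS} L. Harrington and S. Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic 26 (1985).

\bibitem{HLN} P. Holy, P. L\"ucke and A. Njegomir, \emph{Small embedding characterizations for large cardinals}, arXiv:1708.06103.

\bibitem{jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{jensen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972).

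\bibitem{mathias} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic 12 (1977), 59--111.

\bibitem{moore} J. T. Moore, \emph{Set mapping reflection}, J. Math. Log. 5 (2005).

\bibitem{NN} I. Neeman and Z. Norwood, \emph{Happy and mad families in $L(\mathbb R)$}, J. Symbolic Logic 83 (2018).

\bibitem{schindler} R. Schindler, \emph{$L(\mathbb R)$ absoluteness under proper forcings}, arXiv:math/9909043.

\bibitem{SW} I. Sharpe and P. Welch, \emph{Greatly Erd\H{o}s cardinals with some generalizations to the Chang and Ramsey properties}, Ann. Pure Appl. Logic 162 (2011).

\bibitem{solovay} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

\bibitem{Todo} S. Todorcevic, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{yung} C. Yung, \emph{Every subset of a topological Ramsey space is Ramsey in the Solovay model}, arXiv:2609.11866.

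\end{thebibliography}

\end{document}
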